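\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The Optimal Curvature Estimate of the Hodge Metric]
{On the Optimal Curvature Estimate of the Hodge Metric of Moduli
Space of Polarized Calabi-Yau Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

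\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper takes up the estimate of Z. Lu~\cite{Lu1} for the curvature
of the Hodge metric on the moduli space of Calabi-Yau threefolds. We
sharpen the estimate, extend it to every dimension, and prove that its
exponent is optimal. In particular, the curvature of the Hodge metric
can be unbounded.

Let $X$ be a projective manifold of dimension $d\geq 3$ with trivial
canonical bundle, and let $L$ be an ample line bundle on $X$. Let
$\omega\in c_1(L)$ be Yau's Ricci flat metric~\cite{Y}, and let $\Omega$
be a holomorphic $d$-form with $|\Omega|\equiv1$. The universal
deformation space $U$ of $(X,L)$ is smooth~\cite{Ti,To}; put $n=\dim U$.
A vector $v\in T_XU$ is represented by a harmonic $T_X$-valued $(0,1)$
form $\ph$ with $\ph\lrcorner\omega=0$. We write $i_\ph$ for contraction
with $\ph$, and normalize pointwise norms so that $|\ph|=|i_\ph\Omega|$.
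All $L^p$ norms $\|\cdot\|_p$ are taken with respect to the probability
measure $\omega^d/\int_X\omega^d$. The Weil-Petersson length of $v$ is
then $\|\ph\|_2$.

Let $P_r$ be the space of primitive harmonic forms of type $(r,d-r)$,
and let $P=\bigoplus_rP_r$. The differential of the period map sends $v$
to the Higgs field $\theta_v\in\operatorname{End}P$, which maps $P_r$ to
$P_{r-1}$. The Hodge metric is
\[
h(v,v)=\tr(\theta_v\theta_v^*)\geq 2\|\ph\|_2^2 .
\]
Lu proved that $h$ is K\"ahler with nonpositive bisectional
curvature~\cite{Lu3}, and that its K\"ahler form is
$(n+3)\omega_{WP}+Ric(\omega_{WP})$ when $d=3$~\cite{Lu2}. We denote by
$H(v)$ its holomorphic sectional curvature, normalized to be
$-\lambda^{-1}\pa_z\pa_{\bar z}\log\lambda$ for a metric
$\lambda|\dd z|^2$. We denote by $|R|$ the largest absolute value of its
Riemannian sectional curvatures at $X$.

Our starting point is the following

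\begin{theorem}[Lu~\cite{Lu1}]\label{thmLu}
If $d=3$ and $\ph_1,\cdots,\ph_n$ is an orthonormal harmonic basis of
$T_XU$, then $|R|\leq C(n)\sum_i\|\ph_i\|_4^8$.
\end{theorem}

Put $m=\dim(P_2\oplus\cdots\oplus P_{d-1})$ and
\[
\mu_p=\max_{2\leq r\leq d-1}\
\max_{\alpha\in P_r,\ \|\alpha\|_2=1}\|\alpha\|_p,
\qquad
\Sigma=\sum_{r=2}^{d-1}\Sigma_r ,
\]
where $\Sigma_r$ is the maximum of $\sum_i\|\alpha_i\|_4^4$ over the
orthonormal bases $(\alpha_i)$ of $P_r$. If $d=3$, then $m=n$, and these
quantities involve only the forms $\ph$, because $\ph\mapsto i_\ph\Omega$
identifies $T_XU$ with $P_2$.

Our first result is an upper bound in all dimensions.

\begin{theorem}\label{thmA}
Let $d\geq3$, and let $v$ be represented by $\ph$ with $\|\ph\|_2=1$.
Then
\begin{equation}\label{main}
0\leq -H(v)\leq 2+c_d\,\frac{\|\ph\|_4^4\;\Sigma}{h(v,v)^2},
\end{equation}
where $c_3=16$ and $c_d=9d^2$ for $d>3$. Consequently there is a
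constant $C_d$, depending only on $d$, such that
\begin{equation}\label{mainp}
|R|\leq C_d\, m\,\mu_p^{\frac{4p}{p-2}},\qquad 4\leq p\leq\infty .
\end{equation}
\end{theorem}

\begin{rem}
For $p=\infty$ the exponent is $4$. The constant in \eqref{main} does
not depend on $n$, and the bound depends on the direction $v$.
Theorem~\ref{thmLu} follows from it (Corollary~\ref{corLu}).
\end{rem}

One would like to lower the exponent, or better still to bound the
curvature by a constant. The main result of this paper is that neither
can be done.

\begin{theorem}\label{thmB}
For every $d\geq 3$ there are constants $c,C>0$ and, for all large
integers $k$, smooth hypersurfaces $X_k\subset\PP^1\times\PP^d$ of
bidegree $(2,d+1)$ and vectors $v_k\in T_{X_k}U$, such that
\begin{enumerate}
\item for every polarization, $H(v_k)=-(c+o(1))\,k^2$;
\item for the polarization $\OO(k,1)$, we have
$\mu_p\leq Ck^{\frac12-\frac1p}$ for $2\leq p\leq\infty$.
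\end{enumerate}
\end{theorem}

Along this sequence, for every $p\geq4$, the two sides of \eqref{mainp}
tend to infinity and are comparable. Hence we have

\begin{cor}\label{corB}
Let $d\geq3$.
\begin{enumerate}
\item The Hodge metric of the moduli space of hypersurfaces of bidegree
$(2,d+1)$, with any fixed polarization, has unbounded curvature.
\item For $2<p\leq\infty$, no estimate $|R|\leq C(d,n,m)\,\mu_p^\gamma$
with $\gamma<4p/(p-2)$ holds for all polarized Calabi-Yau $d$-folds.
Thus the exponent in \eqref{mainp} is optimal for every $p\geq 4$, and
the exponent $8$ in Theorem~\ref{thmLu} is optimal.
\end{enumerate}
\end{cor}

\begin{rem}
The polarization in Theorem~\ref{thmB}(2) varies with $k$, as
Theorems~\ref{thmLu} and~\ref{thmA} permit. In this family $h$ does not
depend on the polarization, so \eqref{mainp} with $\inf_L\mu_p(X,L)$ in
place of $\mu_p$ is a sharp inequality on a single moduli space. We do
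not determine the best exponent for one fixed polarization, and we do
not know whether \eqref{mainp} holds for $2<p<4$.
\end{rem}

The interest in curvature bounds comes from Lu's program~\cite{Lu1} of
compactifying the moduli space by theorems such as that of Mok and
Zhong~\cite{MZ}, which assume bounded curvature. For threefolds,
boundedness is known in two situations. Lu and Sun~\cite{LS} proved it
at the complete ends of one dimensional moduli spaces, and remarked that
it is not known in general. It also follows from Lu's gradient
estimates~\cite{Lu4} when the Weil-Petersson metric is complete. Bounds
of the opposite kind, which keep $H$ away from zero, are in
\cite{Lu2,LS,Li}. The Weil-Petersson curvature is known to diverge in
certain limits~\cite{TW}, and in \cite{MMP,CMP} this is attributed to a
rigid sector which decouples. Our example has such a sector too, but for
the Hodge metric we need in addition that its period map ramifies.

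In \S2 and \S3 we prove Theorem~\ref{thmA}. The two parts of
Theorem~\ref{thmB} are proved in \S4 and \S5. The last section shows
that the curvature blows up at infinite Hodge distance.

\section{The Covariant Derivative of the Higgs Field}

Let $E=\bigoplus_rF^r/F^{r+1}$ be the graded Hodge bundle of the
primitive cohomology over $U$, with its Hodge inner product and Chern
connection $\nabla$. The Higgs field embeds $TU$ as a holomorphic
subbundle of $\operatorname{End}E$, and $h$ is the induced metric.
Griffiths' formula for the curvature of $E$ (see~\cite{Gr}) and the
curvature formula for a subbundle give
\begin{equation}\label{gauss}
-H(v)\,h(v,v)^2=\|[\theta_v,\theta_v^*]\|^2+\|B_v^\perp\|^2 .
\end{equation}
Here the norms are Hilbert-Schmidt norms,
$B_v=\nabla_v(\theta_{\pa/\pa\tau})$ is computed along any holomorphic
curve with parameter $\tau$ and initial velocity $v$, and $B_v^\perp$ is
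its component orthogonal to $\theta(T_XU)$. Since $\theta_v\theta_v^*$
and $\theta_v^*\theta_v$ are nonnegative,
\begin{equation}\label{comm}
\|[\theta_v,\theta_v^*]\|^2\leq2\tr\big((\theta_v\theta_v^*)^2\big)
\leq 2h(v,v)^2 .
\end{equation}

In this section we express $B_v$ by harmonic forms on $X$. For $d=3$ the
result amounts to Lu's formula~\cite{Lu1} for the covariant derivative
of the Yukawa coupling. Instead of canonical lifts, we use the extension
method of Liu, Rao and Yang~\cite{LRY} and Liu and Zhu~\cite{LZ}.
Lemmas~\ref{lemA} and~\ref{lemext} come from this method (see
also~\cite{LSh}); we include their short proofs.

Let $G$ be the Green operator, let $\HH$ be the harmonic projection, and
put $A=\bp^*G\pa$.

\begin{lemma}\label{lemA}
We have $\pa A=0$, $\HH A=0$ and $\|A\eta\|_2\leq\|\eta\|_2$.
\end{lemma}

{\bf Proof:} The first two statements follow from the K\"ahler
identities and the Hodge decomposition. For the third,
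\[
\|A\eta\|_2^2=\langle\bp\bp^*G\pa\eta,G\pa\eta\rangle
\leq\langle\pa\eta,G\pa\eta\rangle
=\langle\pa^*\pa G\eta,\eta\rangle\leq\|\eta\|_2^2 .
\]
\qed

By the construction of Tian~\cite{Ti} and Todorov~\cite{To}, there is a
curve $X_\tau$ in $U$ with initial velocity $v$, given by integrable
Beltrami differentials
\begin{equation}\label{kur}
\ph(\tau)=\tau\ph+\tau^2\psi+O(\tau^3),\qquad
i_\psi\Omega=-\tfrac12A\,i_\ph^2\Omega .
\end{equation}
Abbreviate $i_\tau=i_{\ph(\tau)}$. The algebra automorphism $e^{i_\tau}$
carries the $(1,0)$ forms of $X$ to those of $X_\tau$. Integrability
gives
\[
\dd_\tau:=e^{-i_\tau}\,\dd\, e^{i_\tau}=\dd+\pa i_\tau-i_\tau\pa ,
\]
since both sides are derivations which agree on functions and on the
differentials of local coordinates.

\begin{lemma}\label{lemext}
Let $\alpha$ be a harmonic $(r,d-r)$ form and
$\alpha(\tau)=(1+Ai_\tau)^{-1}\alpha$. For small $\tau$, the form
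$e^{i_\tau}\alpha(\tau)$ is closed and its class lies in
$F^rH^d(X_\tau)$.
\end{lemma}

{\bf Proof:} The Neumann series converges in H\"older norms for small
$\tau$, and $\alpha(\tau)$ has type $(r,d-r)$. So only closedness needs
proof. From $\alpha(\tau)=\alpha-Ai_\tau\alpha(\tau)$ we get
$\pa\alpha(\tau)=0$ and
\[
\eta:=\dd_\tau\alpha(\tau)=\bp\alpha(\tau)+\pa i_\tau\alpha(\tau)
=\bp^*G\bp\pa i_\tau\alpha(\tau)=\bp^*G\bp\eta .
\]
Since $\pa\eta=0$ and $\dd_\tau\eta=0$, we have
$\bp\eta=-\pa i_\tau\eta$. Thus $\eta=-Ai_\tau\eta$, and $\eta=0$ by
Lemma~\ref{lemA}.
\qed

\begin{theorem}\label{thmder}
Along the curve \eqref{kur}, we have $\theta_v=\HH i_\ph$ and
\[
B_v=2\,\HH\,(i_\psi-i_\ph Ai_\ph)
\]
as operators on $P$. Moreover $B_v$ vanishes on $P_d$ and on $P_1$.
\end{theorem}

{\bf Proof:} For $\alpha\in P_r$ put
$u(\tau)\alpha=\HH e^{i_\tau}\alpha(\tau)$. This is the unique class in
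$F^rH^d(X_\tau)$ congruent to $\alpha$ modulo the types $(r',d-r')$ on
$X$ with $r'<r$. The Lefschetz decomposition is constant along $U$, so
$u(\tau)\alpha$ is primitive. Write $u=1+u_1+u_2+\cdots$, where $u_j$
maps $P_r$ to $P_{r-j}$. Then
\[
u_1(\tau)=\HH i_\tau(1+Ai_\tau)^{-1}
=\tau\HH i_\ph+\tau^2\HH(i_\psi-i_\ph Ai_\ph)+O(\tau^3).
\]

The operator $u(\tau)$ trivializes $E$ holomorphically along the curve.
In this trivialization the Higgs field is the part of $u^{-1}u'$ which
lowers $r$ by one, namely $u_1'(\tau)$. For the Hermitian form given by
the cup product, the $P_r$ are mutually orthogonal. Hence the pairing of
$u(\tau)\alpha$ and $u(\tau)\beta$ is constant up to $O(|\tau|^2)$ if
$\alpha,\beta$ have the same type, and is $O(|\tau|)$ otherwise. So the
metric of $E$ is constant up to $O(|\tau|^2)$ in this trivialization,
and its connection form vanishes at $\tau=0$. Therefore
$\theta_v=u_1'(0)$ and $B_v=u_1''(0)$.

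Finally $\HH i_\psi\Omega=0$ by \eqref{kur}, and $Ai_\ph\Omega=0$
because $i_\ph\Omega$ is harmonic. Thus $B_v$ vanishes on $P_d$. Like
$\theta_v$, the operator $B_v$ is skew for the cup product, so it
vanishes on $P_1$ as well.
\qed

\section{The Estimates}

Put $\kappa^2=4/3$ if $d=3$ and $\kappa^2=d$ if $d>3$, so that
$c_d=9\kappa^4$.

\begin{lemma}\label{lempt}
For any $T_X$-valued $(0,1)$ form $\chi$ and any $d$-form $\eta$ of pure
type, $|i_\chi\eta|\leq\kappa|\chi||\eta|$ pointwise.
\end{lemma}

{\bf Proof:} The norms do not change under independent unitary changes
of the $\dd z^a$ and of the $\dd\bar z^a$. So we may assume
$i_\chi=\sum_a\lambda_ae_a$, where $\lambda_a\geq0$,
$\sum\lambda_a^2=|\chi|^2$, and $e_a=\dd\bar z^a\wedge\iota_{\pa_a}$. The
$e_a$ commute and have norm one. The norm of $i_\chi$ is therefore at
most $\sum\lambda_a\leq\sqrt d\,|\chi|$.

Let $d=3$. On the types $(3,0)$ and $(1,2)$ the norm is $|\chi|$. In type
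$(2,1)$, a monomial $\dd z^b\wedge \dd z^c\wedge \dd\bar z^b$ goes to
$\pm\lambda_c\,\dd z^b\wedge \dd\bar z^b\wedge \dd\bar z^c$. The remaining
basis vectors $e_a\Omega$ go to the span of the $e_ae_b\Omega$ by the
matrix
\[
\begin{pmatrix}0&\lambda_3&\lambda_2\\ \lambda_3&0&\lambda_1\\
\lambda_2&\lambda_1&0\end{pmatrix}.
\]
Its eigenvalues are real, their sum is $0$, and the sum of their squares
is $2|\chi|^2$. So each square is at most $\frac43|\chi|^2$.
\qed

\begin{lemma}\label{lemB}
We have $\|B_v\|^2\leq9\kappa^4\|\ph\|_4^4\,\Sigma$.
\end{lemma}

{\bf Proof:} By \eqref{kur} and Lemmas~\ref{lemA} and~\ref{lempt},
$\|\psi\|_2\leq\frac\kappa2\|\ph\|_4^2$. For $\alpha\in P_r$ and
$\beta\in P_{r-1}$, Theorem~\ref{thmder} and H\"older's inequality give
\begin{align*}
|\langle B_v\alpha,\beta\rangle|
&\leq2\kappa\|\psi\|_2\|\alpha\|_4\|\beta\|_4
+2\|i_\ph\alpha\|_2\|i_\ph^*\beta\|_2\\
&\leq3\kappa^2\|\ph\|_4^2\|\alpha\|_4\|\beta\|_4 .
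\end{align*}
Choose orthonormal systems $(\alpha_i)$ and $(\beta_i)$ which give the
singular value decomposition of $B_v:P_r\to P_{r-1}$. Then
\[
\|B_v|_{P_r}\|^2=\sum_i|\langle B_v\alpha_i,\beta_i\rangle|^2
\leq9\kappa^4\|\ph\|_4^4\,\frac{\Sigma_r+\Sigma_{r-1}}2 .
\]
By Theorem~\ref{thmder} we need only sum over $2\leq r\leq d-1$. Complex
conjugation gives $\Sigma_{r-1}=\Sigma_{d+1-r}$, and the lemma follows.
\qed

\smallskip

{\bf Proof of Theorem~\ref{thmA}:} The inequality \eqref{main} follows
from \eqref{gauss}, \eqref{comm} and Lemma~\ref{lemB}. A K\"ahler
curvature tensor is recovered from $H$ by polarization, so $|R|$ is at
most an absolute constant times $\max|H|$. We have $h(v,v)\geq2$,
$\|\ph\|_4\leq\mu_4$, $\Sigma\leq m\mu_4^4$ and $\mu_4\geq1$. This gives
\eqref{mainp} for $p=4$. For $p>4$, interpolation between $L^2$ and $L^p$
gives $\mu_4^8\leq\mu_p^{4p/(p-2)}$.
\qed

\begin{cor}\label{corLu}
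Let $d=3$, let $\ph_1,\cdots,\ph_n$ be an orthonormal harmonic basis, and
put $K=\sum_i|\ph_i|^2$. Then
\[
-H(v)\leq2+4\|K\|_2^4\leq 2+4n^3\sum_i\|\ph_i\|_4^8 .
\]
\end{cor}

{\bf Proof:} The function $K$ does not depend on the basis. Hence both
$\|\ph\|_4^4$ and $\Sigma$ are at most $\|K\|_2^2$. Now use \eqref{main}
and $\|K\|_2\leq\sum_i\|\ph_i\|_4^2$.
\qed

\section{The Curvature along a Degeneration}

We use a degeneration of the type studied by Tyurin~\cite{Ty}. The
equations are chosen so that the period map of the boundary ramifies in
exactly one direction. For $d=3$ this comes from a curve on a K3 surface
$S$ along which $T_S$ has a section; such sections govern the variation
of curves on K3 surfaces (cf.~\cite{DH}).

Let $\mathcal R$ be the space of forms of degree $d+1$ on $\PP^d$. The
Lie algebra $\mathfrak g=\mathfrak{gl}_{d+1}$ acts on it by linear vector
fields. Put
\[
f_0=\sum_iz_i^{d+1},\qquad S=\{f_0=0\},\qquad
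J=\mathfrak gf_0=\operatorname{span}\{z_i^dz_j\}.
\]
The map $\eta\mapsto\eta f_0$ is an isomorphism from $\mathfrak g$ to $J$.
Choose a general $\xi\in\mathfrak g$ and a general $f_2\in\mathcal R$, and
put
\[
f_1=\xi f_0,\qquad q=\xi f_1,\qquad Z_j=\{f_0=f_j=0\},\qquad
\ell_j=\operatorname{span}\{f_0,f_j\}
\]
for $j=1,2$. Since $J$ has no base points, the $Z_j$ are smooth complete
intersections by Bertini's theorem. Moreover
\begin{equation}\label{gen}
\ell_1\subset J,\qquad q\notin J,\qquad f_2\notin J .
\end{equation}
Indeed, $q\notin J$ is a Zariski open condition on $\xi$. It holds for
$z_1\pa/\pa z_0$, where $q$ is a nonzero multiple of $z_0^{d-1}z_1^2$;
here we use $d\geq3$.

Choose complements $E_0,E_1,E_2$ of $J,\ell_1,\ell_2$ in $\mathcal R$,
with $q\in E_1$. Let $s=(s_0,s_1,s_2)$ range over a small ball in
$E_0\oplus E_1\oplus E_2$. Let $\mathcal C_t\subset\PP^2$ be the closure
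of the conic $x_1x_2=t$. Define $X_{t,s}\subset\mathcal C_t\times\PP^d$ by
the homogenization of
\[
(f_0+s_0)+x_1(f_1+s_1)+x_2(f_2+s_2)=0 ,
\]
and put
\[
v=(0,q,0).
\]
The fiber $X_{0,0}$ is $Y_1\cup Y_2$, where
$Y_j=\{f_0+x_jf_j=0\}\subset\PP^1\times\PP^d$ is the blow-up of $\PP^d$
along $Z_j$. The two components meet transversally along $S$, and the
same description holds for small $s$. Near $S$ the functions $x_1,x_2$
are part of a coordinate system of the total space. So the family is
semistable, and $X_{t,s}$ is a smooth hypersurface of bidegree $(2,d+1)$
for small $t\neq0$. Let $\Omega_{t,s}$ be the residue of
\[
\frac{\dd x_1}{x_1}\wedge
\frac{\sum_i(-1)^iz_i\,\dd z_0\cdots\widehat{\dd z_i}\cdots \dd z_d}
{(f_0+s_0)+x_1(f_1+s_1)+x_2(f_2+s_2)} .
\]
It generates the relative dualizing sheaf. On $V_j=Y_j\setminus S$ the
form $\Omega_{0,0}$ restricts to a volume form $\Omega_j$ with a simple
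pole along $S$.

\begin{lemma}\label{lemcoord}
For small $t\neq0$ and any polarization, $(t,s)$ are local coordinates
on $U$ at $X_{t,0}$.
\end{lemma}

{\bf Proof:} We have $h^{2,0}=0$, so all deformations are polarized. Let
$\Theta$ be the tangent bundle of $\PP^1\times\PP^d$. As $d\geq3$, the
Koszul sequence gives $H^1(\Theta|_X)=0$ and $H^0(\Theta|_X)=H^0(\Theta)$.
So $H^1(X,T_X)$ is the space $\mathcal R^3$ of variations
$(\dot f_0,\dot f_1,\dot f_2)$ of the equation $tf_2+x_1f_0+x_1^2f_1$,
modulo those induced by $\mathfrak g\oplus\mathfrak{sl}_2$. The latter
are spanned by
\[
(\eta f_0,\eta f_1,\eta f_2),\quad(0,f_1,-f_2),\quad
(2tf_1,0,f_0),\quad(2tf_2,f_0,0).
\]
The vector $t\pa_t$ corresponds to $(0,0,f_2)$. At $t=0$, these vectors
and $E_0\oplus E_1\oplus E_2$ give a direct sum decomposition of
$\mathcal R^3$. The same is then true for small $t$.
\qed

\smallskip

Let $\wp_0(s),\wp_1(s),\wp_2(s)$ be the periods of the primitive middle
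cohomology of the deformations of $S,Z_1,Z_2$ determined by $s$, and put
$\wp=(\wp_0,\wp_1,\wp_2)$.

\begin{lemma}\label{lemram}
At $s=0$, the kernel of $\dd\wp$ is $\CC v$, and
$\pa_v^2\wp\notin\im \dd\wp$.
\end{lemma}

{\bf Proof:} The infinitesimal Torelli theorem says that a first order
deformation with constant periods is trivial. It holds for $S$, which has
trivial canonical bundle. It holds for $Z_j$, whose canonical bundle is
$\OO(d+1)$, by M. Noether's theorem if $d=3$ and by Flenner's theorem on
complete intersections~\cite{Fl} if $d>3$.

The map $\mathfrak g\to H^0(T_{\PP^d}|_{Z_j})$ is onto. By the Euler
sequence, this follows from the injectivity of
$H^1(\OO_{Z_j})\to H^1(\OO_{Z_j}(1))^{d+1}$. The source is zero for
$d>3$, and for $d=3$ the map is dual to the surjection
$H^0(\OO_{Z_j}(3))^4\to H^0(\OO_{Z_j}(4))$. The normal bundle sequence now
shows that a variation $(\dot f_0,\dot f_j)$ fixes the periods of $Z_j$ to
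first order if and only if
\begin{equation}\label{triv}
\dot f_0\equiv\eta f_0,\qquad\dot f_j\equiv\eta f_j\pmod{\ell_j}
\qquad\text{for some }\eta\in\mathfrak g .
\end{equation}
Similarly, $\dot f_0$ fixes the periods of $S$ if and only if
$\dot f_0\in J$.

Suppose $\dd\wp(\dot s)=0$. Then $\dot s_0\in J\cap E_0=0$, so
\eqref{triv} requires $\eta f_0\in\ell_j$. For $j=2$, \eqref{gen} forces
$\eta$ to be a multiple of the Euler field, and $\dot s_2=0$. For $j=1$,
$\eta$ is a combination of the Euler field and $\xi$, and
$\dot s_1\in\CC q$. Conversely $\dd\wp(v)=0$, by \eqref{triv} with
$\eta=\xi$.

Along $s=\tau v$, the components $\wp_0$ and $\wp_2$ are constant. The
linear change of variables $e^{-\tau\xi}$ gives
\begin{align*}
e^{-\tau\xi}f_0&=f_0-\tau f_1+\tfrac12\tau^2q+O(\tau^3),\\
e^{-\tau\xi}(f_1+\tau q)&=f_1-\tfrac12\tau^2\xi q+O(\tau^3).
\end{align*}
Adding $\tau$ times the second equation to the first removes the term
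$-\tau f_1$. Hence $\pa_v^2\wp_1$ is the first order change of the periods
of $Z_1$ under $(\dot f_0,\dot f_1)=(q,-\xi q)$. Suppose that
$\pa_v^2\wp=\dd\wp(\dot s)$. The component $\wp_0$ gives $\dot s_0=0$. Then
$(q,-\xi q-\dot s_1)$ satisfies \eqref{triv}, so $q\in J+\ell_1=J$. This
contradicts \eqref{gen}.
\qed

\smallskip

Let $\Lambda\subset H^d(X_{t,s},\mathbb R)$ be the orthogonal complement
of the classes coming from $\PP^1\times\PP^d$. By the Lefschetz theorem,
$\Lambda$ is primitive for every polarization, and its complement is a
constant Hodge structure. So $h$ is defined by $\Lambda$ alone, and does
not depend on the polarization. Let $D$ be the classifying space of
$\Lambda$, let $N$ be the logarithm of the monodromy, and write
$t=e^{2\pi\sqrt{-1}z}$. We use the following standard facts.

\begin{enumerate}
\item[(a)] (Schmid~\cite{Sch}) The period map is
$\Phi(z,s)=e^{zN}\Psi(t,s)$, where $\Psi$ is a holomorphic map to the
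compact dual of $D$, defined also at $t=0$. The filtration
$F_\infty(s)=\Psi(0,s)$ and the weight filtration $W$ of $N$ form a mixed
Hodge structure polarized by $N$.
\item[(b)] (Steenbrink~\cite{St}) The line $F_\infty^d(s)$ is spanned by
$\Omega_\infty(s)=\lim_{t\to0}e^{-zN}[\Omega_{t,s}]$. We have $N^2=0$,
$W_{d-1}=\im N$ and $W_d=\ker N$. The weight spectral sequence and the
blow-up formula for $Y_j$ give, compatibly with $s$,
\begin{gather*}
\Gr^W_{d-1}=H^{d-1}_{prim}(S),\qquad
\Gr^W_{d+1}=H^{d-1}_{prim}(S)(-1),\\
\Gr^W_d=H^{d-2}_{prim}(Z_1)(-1)\oplus H^{d-2}_{prim}(Z_2)(-1),
\end{gather*}
up to a constant summand of type $(d/2,d/2)$ in $\Gr^W_d$.
\end{enumerate}

\begin{lemma}\label{lemlog}
At $s=0$, we have
$\pa_v\Omega_\infty\notin\CC\,\Omega_\infty+W_{d-1}\otimes\CC$.
\end{lemma}

{\bf Proof:} Near a compact deformation retract of $V_1$, the family is
differentiably trivial over a full neighborhood of $(t,s)=(0,0)$. This
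defines a restriction map $\Lambda\to H^d(V_1)$ which is invariant under
the monodromy, and so kills $W_{d-1}=\im N$. It sends $\Omega_\infty(s)$
to the class of $\Omega_{0,s}$.

Suppose the lemma fails. Then $\pa_v[\Omega_{0,s}]\in\CC[\Omega_1]$ in
$H^d(V_1)$. Modulo $F^d=\CC[\Omega_1]$, this derivative is, up to sign,
\[
\rho\lrcorner\,\Omega_1\in H^1(Y_1,\Omega^{d-1}_{Y_1}(\log S))
=\Gr_F^{d-1}H^d(V_1),
\]
where $\rho\in H^1(T_{Y_1}(-\log S))$ is the Kodaira-Spencer class of the
pair $(Y_1,S)$ in the direction $v$; see \cite{De} and \cite[\S1]{Ka}.
Contraction with $\Omega_1$ is an isomorphism
$T_{Y_1}(-\log S)\cong\Omega_{Y_1}^{d-1}(\log S)$. So $\rho=0$, and the
first order deformation of $(Y_1,S)$ is trivial.

The exceptional divisor of $Y_1$ does not move in a trivialization,
because its normal bundle has degree $-1$ on the rulings. The
trivialization is the identity on $S$, because $H^0(S,T_S)=0$. Hence the
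intersection $\{f_0=f_1+\tau q=0\}$ of the two divisors is stationary in
$S$ to first order. This means $q\in\ell_1$, contrary to \eqref{gen}.
\qed

\smallskip

We can now prove the main theorem of this section. The rescaling in the
proof is the one used in Schmid's $SL_2$-orbit theorem.

\begin{theorem}\label{thmcurv}
There is $c>0$ such that, at the point $X_{t,0}$ with $t=e^{-2\pi T}$,
\[
H(v)=-(c+o(1))\,T^2\qquad\text{as }T\to\infty .
\]
\end{theorem}

{\bf Proof:} Put $\Lambda_{d-1}=W_{d-1}$, choose an isotropic real
complement $\Lambda_{d+1}$ of $W_d$, and let
$\Lambda_d=(\Lambda_{d-1}\oplus\Lambda_{d+1})^\perp$. Let $\gamma_\eps$ act
on $\Lambda_j$ by $\eps^{d-j}$. It preserves the cup product, and
$\gamma_\eps N\gamma_\eps^{-1}=\eps^2N$. For real $\eps\neq0$ it is an
isometry of $D$. Take $\eps=T^{-1/2}$, and for $(\zeta,s)$ near
$p_0=(\sqrt{-1},0)$ define
\[
\Phi_\eps(\zeta,s)=\gamma_\eps\Phi(\zeta/\eps^2,s),\qquad
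\widehat\Phi_\eps(\zeta,s)=e^{\zeta N}\gamma_\eps F_\infty(s).
\]
By Lemma~\ref{lemcoord}, $\Phi_\eps$ is a horizontal immersion which
induces the Hodge metric of $U$, and $p_0$ corresponds to $X_{t,0}$. By
(a), $\Phi_\eps=e^{\zeta N}\gamma_\eps\Psi(t,s)$. Here $t$ is exponentially
small in $T$, while $\gamma_\eps$ expands distances in the compact dual by
at most a power of $T$. So $\Phi_\eps$ and $\widehat\Phi_\eps$ agree up to
an exponentially small error, and by Cauchy's estimates so do their
derivatives.

Using holomorphic frames of $F_\infty(s)$ adapted to $W$, we see that
$\widehat\Phi_\eps$ extends holomorphically in $(\eps,\zeta,s)$ to
$\eps=0$, with
\[
\widehat\Phi_0(\zeta,s)=e^{\zeta N}\Gr^WF_\infty(s)\in D .
\]
By (b), this Hodge structure is the direct sum of $\Gr_d^W$ and the tensor
product of $H^{d-1}_{prim}(S)$ with the weight one structure of period
$\zeta$. Thus $\widehat\Phi_0$ is $(\zeta,\wp(s))$ followed by an
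immersion. Lemma~\ref{lemram} gives, at $p_0$,
\begin{equation}\label{ram}
\ker \dd\widehat\Phi_0=\CC v,\qquad
a:=\pa_v^2\widehat\Phi_0\notin I:=\im \dd\widehat\Phi_0 .
\end{equation}

The involution $\sigma=\gamma_{-1}$ satisfies
$\sigma\widehat\Phi_\eps=\widehat\Phi_{-\eps}$. Choose a holomorphic chart
of $D$, centered at $\widehat\Phi_0(p_0)$, in which $\sigma$ is linear.
Then $\widehat\Phi_0$ takes values in the $+1$ eigenspace, and
$\pa_\eps\widehat\Phi_\eps|_{\eps=0}$ in the $-1$ eigenspace. Hence $a$ and
$I$ lie in the $+1$ eigenspace, while at $p_0$
\begin{equation}\label{defb}
\pa_v\Phi_\eps=\eps b+O(\eps^2),\qquad\sigma b=-b .
\end{equation}

{\bf Claim.} $b\neq0$.

{\bf Proof of the Claim:} Along $s=\tau v$, write
$\Omega_\infty=w_{d+1}+w_d+w_{d-1}$ with $w_j\in\Lambda_j\otimes\CC$. The
vector $w_{d+1}$ spans $F^d\Gr^W_{d+1}=H^{d-1,0}(S)$, which does not depend
on $\tau$. After rescaling $\Omega_\infty$, we may assume that $w_{d+1}$ is
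constant. Then $\pa_\tau w_d\neq0$ at $\tau=0$ by Lemma~\ref{lemlog}. The
line $F^d$ of $\widehat\Phi_\eps$ is spanned by
\[
w_{d+1}+\zeta Nw_{d+1}+\eps w_d+\eps^2w_{d-1}.
\]
Its derivative in $\tau$ is $\eps\,\pa_\tau w_d+O(\eps^2)$, and
$\pa_\tau w_d$ is not a multiple of $w_{d+1}+\zeta Nw_{d+1}$. This proves
the claim.

\smallskip

By \eqref{ram} and \eqref{defb}, the tangent spaces $\im \dd\Phi_\eps$ at
$p_0$ converge to $I\oplus\CC b$. The vector $a$ is not in this space,
since it is fixed by $\sigma$ and is not in $I$. Let $\delta>0$ be its
distance from $I\oplus\CC b$.

The vector $B_v$ is the covariant derivative in the direction $v$ of
$\pa_v\Phi_\eps$, viewed as a section of the pull-back of the horizontal
bundle of $D$. It converges to the covariant derivative of
$\pa_v\widehat\Phi_0$. The latter section vanishes at $p_0$, so this limit
is $a$. Therefore
\[
\|B_v^\perp\|\to\delta,\qquad h(v,v)=(|b|^2+o(1))\,\eps^2 .
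\]
The theorem follows from \eqref{gauss} and \eqref{comm}, with
$c=\delta^2/|b|^4$.
\qed

\section{The Ricci Flat Metrics of the Degeneration}

In this section $X_t=X_{t,0}$ and $t=e^{-2\pi T}$. We show that, in a
suitable K\"ahler class, the Ricci flat metric of $X_t$ has bounded
geometry and volume $O(T)$. The idea of gluing two asymptotically
cylindrical manifolds is taken from Kovalev~\cite{Ko} and, for Calabi-Yau
threefolds, from Doi and Yotsutani~\cite{DY}. We need the metric on the
given algebraic manifold $X_t$, so we carry out the gluing for the
Monge-Amp\`ere equation.

Below, exponential decay includes the decay of all derivatives. A
K\"ahler manifold is asymptotically cylindrical if its metric and complex
structure converge exponentially to those of a cylinder. A family has
bounded geometry if every point has a coordinate ball of fixed radius in
which the metric is uniformly positive and uniformly bounded in each
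$C^l$.

\begin{theorem}[Haskins-Hein-Nordstr\"om~{\cite[\S4]{HHN}}]\label{thmHHN}
Let $(V,\omega)$ be an asymptotically cylindrical K\"ahler manifold of
dimension $d$ with one end. Suppose $f$ decays exponentially and
$\int_V(e^f-1)\omega^d=0$. Then there is an exponentially decaying
function $u$ with $\omega+\ddb u>0$ and $(\omega+\ddb u)^d=e^f\omega^d$.
\end{theorem}

\begin{prop}\label{propglue}
There is a constant $a_0$ such that, for large $T$, the Ricci flat metrics
of $X_t$ in the classes $(T+a_0)\,c_1(\OO(1,0))+c_1(\OO(0,1))$ have bounded
geometry and volume $O(T)$.
\end{prop}

{\bf Proof:} {\it The two ends.} Choose a K\"ahler form
$\omega_0\in c_1(\OO(1))$ on $\PP^d$ whose restriction to $S$ is Ricci
flat. To obtain it, extend the Ricci flat potential smoothly from $S$ and
add a large multiple of $|f_0|^2$. This gives a K\"ahler potential near
$S$. Then take the regularized maximum with $\lambda\log|f_0|^2+\lambda'$,
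where $\lambda>0$ is small and $\lambda'$ is large.

Let $\beta_j$ be an area form on $\PP^1\setminus\{x_j=0\}$ which equals
\[
\frac{\sqrt{-1}}{8\pi^2}\,\frac{\dd x_j\wedge \dd\bar x_j}{|x_j|^2}
\]
near $x_j=0$. The map $x_j:Y_j\to\PP^1$ is a submersion near its fiber
$S$. So $\omega_0+\beta_j$ is an asymptotically cylindrical K\"ahler metric
on $V_j$, with error $O(|x_j|)$. Let $\nu_j$ and $\nu_t$ be the volume forms
$|\Omega_j|^2$ and $|\Omega_{t,0}|^2$, all multiplied by the same constant.
Since $\omega_0|_S$ is Ricci flat, this constant can be chosen so that
$(\omega_0+\beta_j)^d/\nu_j=1+O(|x_j|)$ for $j=1,2$.

If we replace $\beta_j$ by another such form $\beta_j'$, the convergent
integral $\int_{V_j}((\omega_0+\beta_j)^d-\nu_j)$ changes by
$d(d+1)\int(\beta_j'-\beta_j)$. This can be any real number, because
$\beta_j$ has infinite area. So we may assume that the integral is zero.
Theorem~\ref{thmHHN} gives exponentially decaying functions $u_j$ such
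that $\omega_0+\beta_j+\ddb u_j$ is a K\"ahler metric with volume form
$\nu_j$.

{\it The approximate solution.} Let $\beta_t$ be the area form on
$\mathcal C_t$ which equals $\beta_j$ on $\{|x_j|\geq t^{1/2}\}$. The two
definitions match since $\dd x_1/x_1=-\dd x_2/x_2$. Its total area is
$T+a_0$, with $a_0$ independent of $T$.

On $\{|x_1|\geq t^{1/2}\}$, the equation of $X_t$ differs from that of $V_1$
by $tf_2/x_1$. This is $O(t^{1/2})$ in every $C^l$ norm of the product
metric $\beta_1+\omega_0$. So this part of $X_t$ is a normal graph over a
part of $V_1$. The identification preserves the complex structures, the
forms $\omega_0+\beta_1$ and the volume forms up to $O(t^{1/2})$ in every
$C^l$. The same holds for $V_2$. We use these identifications to regard
$u_j$ as a function on a part of $X_t$.

Let $\chi_j$ be a fixed cut-off function of $\log(|x_j|t^{-1/2})$, equal to
$0$ below $1$ and to $1$ above $2$. Put
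\[
\tilde\omega=\omega_0+\beta_t+\ddb(\chi_1u_1+\chi_2u_2).
\]
Where $\chi_j=1$, this form is $O(t^{1/2})$ close to the Ricci flat metric
of $V_j$. In the remaining region, both $|x_j|$ and the terms $\chi_ju_j$
are exponentially small in $T$. So $\tilde\omega$ is a K\"ahler metric of
bounded geometry in the required class, and there is $\lambda_0>0$ with
\[
\nu_t=e^f\tilde\omega^d,\qquad\|f\|_{C^l}\leq C_l\,e^{-\lambda_0T}
\quad\text{for every }l .
\]
After multiplying $\nu_t$ by a constant $1+O(e^{-\lambda_0T})$, we may
assume that $\int(e^f-1)\tilde\omega^d=0$.

{\it The perturbation.} The manifold $(X_t,\tilde\omega)$ is a chain of
$O(T)$ overlapping connected pieces of bounded geometry and bounded
diameter. So its volume is $O(T)$, and its first nonzero eigenvalue is at
least a constant times $T^{-2}$. Together with the interior Schauder
estimate, this gives
\[
\|w\|_{C^{l+2,1/2}}\leq C_lT^3\|\Delta w\|_{C^{l,1/2}}
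\]
for functions $w$ of mean zero. The equation
$(\tilde\omega+\ddb w)^d=e^f\tilde\omega^d$ can be written as
$\Delta w=e^f-1-\mathcal N(w)$. Here $\mathcal N(w)$ is a polynomial in
$\pa\bp w$ with terms of degree at least two, and it has mean zero by
Stokes' theorem. For large $T$, the map
$w\mapsto\Delta^{-1}(e^f-1-\mathcal N(w))$ is therefore a contraction of the
ball of radius $T^{-4}$ in the mean zero functions of class $C^{l+2,1/2}$.
Its fixed point gives the unique Ricci flat metric in the class
$[\tilde\omega]$. Since $l$ is arbitrary, the proposition follows.
\qed

\smallskip

{\bf Proof of Theorem~\ref{thmB}:} Take $T=k-a_0$, $X_k=X_t$ and $v_k=v$.
Part (1) is Theorem~\ref{thmcurv}. The class in Proposition~\ref{propglue}
is $c_1(\OO(k,1))$. By bounded geometry and interior elliptic estimates,
every harmonic form $\alpha$ satisfies
\[
\|\alpha\|_\infty^2\leq C\int_{X_k}|\alpha|^2\omega^d
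\leq C'k\,\|\alpha\|_2^2 .
\]
Part (2) follows from
$\|\alpha\|_p\leq\|\alpha\|_\infty^{1-2/p}\|\alpha\|_2^{2/p}$.
\qed

\smallskip

{\bf Proof of Corollary~\ref{corB}:} Part (1) follows from
Theorem~\ref{thmB}(1). The numbers $n$ and $m$ do not depend on $k$. So an
estimate with exponent $\gamma\geq0$ would give
$k^2\leq Ck^{\gamma(1/2-1/p)}$ for all large $k$, that is,
$\gamma\geq4p/(p-2)$. For $d=3$ and $p=4$ we also have
$\sum_i\|\ph_i\|_4^\gamma\leq n\mu_4^\gamma$, which proves the statement
about Theorem~\ref{thmLu}.
\qed

\section{A Remark on the Theorem of Lu and Sun}

Lu and Sun proposed to complete the moduli space in the Hodge metric
first, and then to study the curvature at infinity. They proved

\begin{theorem}[Lu-Sun~\cite{LS}]
For a one dimensional moduli space of polarized Calabi-Yau threefolds, the
curvature of the Hodge metric is bounded near any puncture at which this
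metric is complete.
\end{theorem}

The next proposition shows that the assumption on the dimension cannot be
dropped. The punctured disk $t\mapsto X_{t,0}$ is complete at $0$, and yet
the curvature of the moduli space blows up along it. For $d=3$ this moduli
space has dimension $86$. In particular, adding the points at finite
distance does not make the curvature bounded.

\begin{prop}
Fix a polarization. In the moduli space, the Hodge distance from a fixed
point to $X_{t,0}$ is at least $c'\log T-C'$, where $|t|=e^{-2\pi T}$ and
$c'>0$.
\end{prop}

{\bf Proof:} For a nonzero flat section $e$ of $\Lambda$, the derivative of
the logarithm of its Hodge norm $\|e\|$ is bounded by a constant times the
norm of the Higgs field. So the minimum of $\log\|e\|$ over the nonzero
integral classes is a Lipschitz function on the moduli space for the metric
$h$. Take a nonzero integral class $e\in W_{d-1}=\im N$, and let
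$\eps=T^{-1/2}$. Since $\gamma_\eps e=\eps e$, the Hodge norm of $e$ at
$X_{t,0}$ is $\eps$ times its norm at $\Phi_\eps(\zeta,0)$, where
$\zeta=\sqrt{-1}+O(\eps^2)$. These points converge to
$\widehat\Phi_0(p_0)\in D$. So the norm of $e$ at $X_{t,0}$ is
$O(T^{-1/2})$, and the proposition follows.
\qed

\end{document}
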